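\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{On the amalgamations that preserve the Lifting Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enders and Shulman proved that the Lifting Property (LP) passes to free products of separable C*-algebras amalgamated over a finite-dimensional subalgebra. We determine all C*-algebras and all groups over which such a theorem holds.

For nondegenerate inclusions, the LP passes to all free products amalgamated over $C$ if and only if $C$ is an algebra of compact operators. If only nuclear factors are allowed, the condition becomes that $C$ is scattered.

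For full group C*-algebras, the LP passes to all free products amalgamated over a group $H$ if and only if $H$ is finite. In all three settings the counterexamples fail even the Local Lifting Property.
\end{abstract}

\maketitle

\section{Introduction}

By the Choi--Effros Theorem \cite{CE}, a contractive completely positive (ccp) map from a separable nuclear C*-algebra into a quotient $B/I$ always comes from a ccp map into $B$. Kirchberg \cite{Kirchberg} turned this conclusion into a definition, the Lifting Property (LP), and also introduced its local version (LLP). Full free products are a basic source of non-nuclear examples: they preserve the LP (Boca \cite{BocaLP}) and the LLP (Pisier \cite{Pisier}). One may also amalgamate over a finite-dimensional subalgebra. This is due to Ozawa \cite{Ozawa} for the LLP, and to Enders and Shulman \cite[Cor.~4.3]{ES} for the LP of separable C*-algebras.

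Some restriction on the subalgebra is needed. The group $\Z^2\rtimes SL_2(\Z)$ is an amalgam of two virtually abelian groups, and Ioana, Spaas and Wiersma \cite{ISW} showed that its full C*-algebra fails the LLP. Recently the LLP was disproved for $\F_2\times\F_2$ \cite{Ioana, Ma, Roydor1}, and then by Roydor \cite{Roydor2} for all products of two non-amenable groups. Among these is $H\times \F_2$ for non-amenable $H$, which is an amalgam over $H$. In the positive direction, Fournier-Facio and Willett \cite{FFW} proved that amalgamating groups over an abelian retract preserves the (L)LP. They record as open whether amalgamating over $\Z$ does \cite[Section~3.7]{FFW}.

\medskip

In this paper we find the exact range of the Enders--Shulman theorem. Section 3 treats general C*-algebras. An inclusion $C\subset A$ is \emph{nondegenerate} if $C$ contains an approximate unit of $A$.

\medskip

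\noindent{\bf Theorem} (Theorem \ref{MainCompact}) {\it Let $C$ be a nondegenerate C*-subalgebra of some separable C*-algebra with the LP. The following are equivalent:

(i) $C$ is isomorphic to a C*-algebra of compact operators;

(ii) $A\ast_C B$ has the LP for all separable $A,B$ with the LP that contain $C$ nondegenerately;

(iii) $A\ast_C B$ has the LLP for all such $A,B$.}

\medskip

Thus the theorem of Enders and Shulman extends to all $c_0$-sums of elementary C*-algebras, and to no infinite-dimensional unital C*-algebra.

The counterexamples of Section 3 are made by adjoining ideals, and they say nothing about groups. The problem for groups is much harder and occupies Sections 4 and 5. We say that a group has the (L)LP if its full C*-algebra does.

\medskip

\noindent{\bf Theorem} (Theorem \ref{MainGroups}) {\it Let $H$ be a countable group with the LP. The following are equivalent:

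(i) $H$ is finite;

(ii) $G_1\ast_H G_2$ has the LP for all countable groups $G_1,G_2\supset H$ with the LP;

(iii) $G_1\ast_H G_2$ has the LLP for all such $G_1,G_2$.}

\medskip

The case $H=\Z$ answers the question from \cite{FFW}. For non-amenable $H$ we only have to quote \cite{Roydor2}. What is new is a construction that works for every infinite amenable $H$, including simple groups and torsion groups. It produces two overgroups of $H$ with the LP whose almost invariant vectors avoid complementary parts of the spectrum of a Laplacian of $H$ near $0$. Their amalgam then has property (T) relative to $H$. When the amalgamated subgroup is the direct square of an infinite amenable group, the factors can even be taken amenable ({\bf Theorem \ref{AmenableCase}}). We do not know whether this is possible for every infinite amenable subgroup.

In Section 6 we show that for nuclear factors many more subalgebras are admissible. A C*-algebra is \emph{scattered} if all its self-adjoint elements have countable spectrum.

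\medskip

\noindent{\bf Theorem} (Theorem \ref{MainNuclear}) {\it Let $C$ be a C*-subalgebra of some separable nuclear C*-algebra. The following are equivalent:

(i) $C$ is scattered;

(ii) $A\ast_C B$ has the LP for all separable nuclear $A,B\supset C$;

(iii) $A\ast_C B$ has the LLP for all such $A,B$.}

\medskip

In each of the three theorems, the standing assumption says only that (ii) is not vacuous.

\section{Preliminaries}

All free products and group C*-algebras are full, and $\mathcal K$ denotes the compact operators.

\begin{definition}
A unital C*-algebra $A$ has the LP if every ccp map $A\to B/I$ has a ccp lift $A\to B$. It has the LLP if such lifts exist on each finite-dimensional operator system in $A$. For non-unital $A$ the definitions are applied to the unitization.
\end{definition}

We call $A$ a \emph{retract} of $B$ if $id_A$ is a composition of ccp maps $A\to B\to A$. For separable $A$, the liftable ccp maps $A\to B/I$ form a point-norm closed set \cite{Arveson}, and the LLP means that all ccp maps into the Calkin algebra lift \cite[Prop.~3.13]{Ozawa}. This gives the first of the following standard facts about separable C*-algebras.

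\medskip

(P1) If $id_A$ is a point-norm limit of compositions of ccp maps $A\to A_n\to A$ and each $A_n$ has the (L)LP, then so does $A$. In particular the (L)LP passes to retracts.

(P2) The LP passes to split extensions. Indeed, a quasicentral approximate unit of $I$ and the splitting give factorizations as in (P1) through $I\oplus A/I$.

(P3) The LP passes to tensor products with nuclear C*-algebras \cite{Kirchberg}, and $C^*(\F_\infty)$ has the LP \cite[Th.~13.1.3]{BO}.

\medskip

For groups $H\subset G$ there is a conditional expectation $C^*(G)\to C^*(H)$, so the (L)LP passes to subgroups. Also $C^*(G_1\ast_HG_2)=C^*(G_1)\ast_{C^*(H)}C^*(G_2)$.

Let $Z\subset A$ and $Z\subset B$ be unital inclusions. By the multiplicative domain argument, a ucp map on $A\ast_ZB$ that is multiplicative on $A$ and on $B$ is a $\ast$-homomorphism. We also use Boca's theorem \cite[Th.~3.1]{BocaCP}: if $A$ and $B$ have conditional expectations onto $Z$, then two ucp maps $A\to N$, $B\to N$ that restrict to the same $\ast$-homomorphism on $Z$ extend to a ucp map $A\ast_ZB\to N$. Here $N$ may be any unital C*-algebra, since Boca's product formula takes values in the C*-algebra generated by the two ranges.

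\section{Free products amalgamated over algebras of compact operators}

\subsection{LP and LLP}

We reduce to the finite-dimensional case. As in \cite[Th.~4.2]{ES}, two representations are made to agree on the subalgebra by adding scalar representations of infinite multiplicity.

\begin{theorem}\label{Compact}
Let $C=\bigoplus_i\mathcal K(\cH_i)$ be a nondegenerate C*-subalgebra of separable C*-algebras $A$ and $B$. If $A$ and $B$ have the (L)LP, then so does $A\ast_CB$.
\end{theorem}

\begin{proof}
Let $p\in C$ be a nonzero projection and put $D_p=pAp\ast_{pCp}pBp$. The algebra $pCp$ is finite-dimensional, so $D_p$ has the (L)LP by (P1) and \cite[Cor.~4.3, 4.5]{ES}. We claim that the canonical $\ast$-homomorphism $j_p:D_p\to A\ast_CB$ has a ccp left inverse.

Consider the Hilbert $D_p$-modules
$$X_A=Ap\otimes_{pAp}D_p,\qquad X_B=Bp\otimes_{pBp}D_p,\qquad X_C=Cp\otimes_{pCp}D_p.$$
The left actions of $C$ are nondegenerate. If $z\in M(C)$ is the central support of $p$, then $zX_A=\overline{CpX_A}$ is canonically isomorphic to $X_C$, and likewise for $B$. So, as representations of $C$, we have $X_A=X_C\oplus Y_A$ and $X_B=X_C\oplus Y_B$.

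Represent $A$ faithfully, nondegenerately and with infinite multiplicity on a separable Hilbert space $\cH_A$, and put $Y_A'=Y_A\oplus(\cH_A\otimes D_p)$. Define $Y_B'$ in the same way. If $e_i\in\mathcal K(\cH_i)$ is a minimal projection, then $Y_A'\cong\bigoplus_i\cH_i\otimes e_iY_A'$. By Kasparov's Stabilization Theorem \cite{Kasparov}, $e_iY_A'\cong\ell^2\otimes D_p\cong e_iY_B'$. Hence there is a $C$-equivariant unitary
$$X_A\oplus(\cH_A\otimes D_p)\to X_B\oplus(\cH_B\otimes D_p)$$
that is the identity on $X_C$. After this identification $A\ast_CB$ acts on the module. Both $pAp$ and $pBp$ act on $p\otimes D_p$ by left multiplication. Therefore $\Psi_p(x)=\langle p\otimes1,x(p\otimes1)\rangle$ satisfies $\Psi_p\circ j_p=id$, as claimed.

Now let $(p_n)$ be an increasing approximate unit of projections in $C$. The subalgebras $j_{p_n}(D_{p_n})$ increase and have dense union, and $j_{p_n}\circ\Psi_{p_n}$ is the identity on the $n$-th one. So (P1) applies.
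\end{proof}

\subsection{The converse}

The next lemma carries a counterexample from a subquotient of $C$ to $C$. It will be used again in Section 6.

\begin{lemma}\label{Transfer}
Let $C\subset A_0$ be nondegenerate, and let $Z\subset A'$, $Z\subset B'$ be unital inclusions with conditional expectations, all algebras being separable. Suppose a ccp map $\chi:A_0\to Z$ restricts to a surjective $\ast$-homomorphism on some C*-subalgebra $C_1\subset C$. Then there are separable $A,B$ containing $C$ nondegenerately such that $A'\ast_ZB'$ is a retract of $A\ast_CB$. If $A_0,A',B'$ have the LP (are nuclear), then $A,B$ have the LP (are nuclear).
\end{lemma}

\begin{proof}
Let $\cE=A_0\otimes_\chi Z$ be the Kasparov--Stinespring module of $\chi$. Choose $c_0\in C_1$ with $\chi(c_0)=1$ and put $\zeta=c_0\otimes1$. Computing inner products gives
$$\langle\zeta,\zeta\rangle=1,\qquad c\zeta=\zeta\chi(c)\quad(c\in C_1).$$
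The algebra $A_0$ acts nondegenerately on $\cE\otimes_ZA'$. Let
$$0\to\mathcal K(\cE\otimes_ZA')\to A\to A_0\to0$$
be the split extension defined by this action. Then $C\subset A_0\subset A$ is nondegenerate. By the Stabilization Theorem the ideal is a retract of $A'\otimes\mathcal K$. Define $B$ in the same way. The last assertion of the lemma follows from (P1)--(P3) and their analogues for nuclearity.

Put $D=A\ast_CB$ and $D'=A'\ast_ZB'$. The rank-one operators $\kappa_A(a)=\zeta a\langle\zeta,\cdot\,\rangle$ define a $\ast$-homomorphism $\kappa_A:A'\to A$ with $c\kappa_A(a)=\kappa_A(\chi(c)a)$ for $c\in C_1$. Let $e_A=\kappa_A(1)$, and define $\kappa_B,e_B$ similarly. Let $D_1\subset D$ be generated by the ranges of $\kappa_A$ and $\kappa_B$. Then $C_1$ multiplies $D_1$, and it does so through a unital $\ast$-homomorphism $\mu:Z\to M(D_1)$ whose range commutes with $e_A$ and $e_B$. Writing $\mathbb E$ for the expectations, we get ucp maps
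$$a\mapsto\kappa_A(a)+(1-e_A)\mu(\mathbb Ea),\qquad b\mapsto\kappa_B(b)+(1-e_B)\mu(\mathbb Eb),$$
both equal to $\mu$ on $Z$. By Boca's theorem they extend to a ucp map $\varphi:D'\to M(D_1)$. Put $\alpha=e_A\varphi(\cdot)e_A:D'\to D_1\subset D$.

On the other hand, $A$ and $B$ act on $\cE\otimes_ZD'$, and the actions agree on $C$. The ccp map $\beta:D\to D'$, $\beta(x)=\langle\zeta,x\zeta\rangle$, is a $\ast$-homomorphism on $D_1$, with $\beta\kappa_A(a)=a$ and $\beta\kappa_B(b)=b$. In particular $\beta(e_A)=\beta(e_B)=1$. So $\beta\circ\alpha$ is a ucp map fixing $A'$ and $B'$, and hence it is $id_{D'}$.
\end{proof}

Let $\mathbf c$ be the C*-algebra of convergent sequences.

\begin{lemma}\label{Telescope}
There are unital inclusions $\mathbf c\subset A'$, $\mathbf c\subset B'$ with conditional expectations such that $A',B'$ are separable with the LP and $A'\ast_{\mathbf c}B'$ fails the LLP.
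\end{lemma}

\begin{proof}
There is a C*-algebra $R=\varinjlim(P_n,\theta_n)$ without the LLP, where the $P_n$ are separable and unital with the LP and the $\theta_n$ are surjective. For example, take the unitized cone over a separable C*-algebra without the LLP; see \cite{LS} and \cite[Prop.~5.7]{ES}.

Let $A'\subset\prod P_n$ be the closure of the set of sequences with $x_{n+1}=\theta_n(x_n)$ for all large $n$. It contains $\mathbf c$, and $A'/\bigoplus P_n=R$. A state of $R$, pulled back to each $P_n$, gives an expectation onto $\mathbf c$. Truncating a sequence at $n$ and continuing it by the connecting maps approximates $id_{A'}$ by maps that factor through $P_1\oplus\dots\oplus P_n$. So $A'$ has the LP.

Embed $\mathbf c$ in $B'=\mathbf c\oplus\mathbb C$ by $f\mapsto(f,\lim f)$, and let $e=(0,1)$. In $A'\ast_{\mathbf c}B'$ the projection $e$ is orthogonal to the unit of each $P_n$. Hence $x\mapsto exe$, $x\in A'$, descends to a ccp map $R\to A'\ast_{\mathbf c}B'$. It has a left inverse, namely the $\ast$-homomorphism that is the quotient map on $A'$ and the second coordinate on $B'$. Thus $R$ is a retract of $A'\ast_{\mathbf c}B'$.
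\end{proof}

\begin{theorem}\label{MainCompact}
Let $C$ be a nondegenerate C*-subalgebra of a separable C*-algebra $A_0$ with the LP. The following are equivalent:

(i) $C$ is isomorphic to a C*-algebra of compact operators;

(ii) $A\ast_CB$ has the LP for all separable $A,B$ with the LP that contain $C$ nondegenerately;

(iii) $A\ast_CB$ has the LLP for all such $A,B$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{Compact}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Suppose (i) fails. By \cite[4.7.20]{Dixmier} there is a self-adjoint $h\in C$ whose spectrum contains distinct nonzero points $\lambda_n\to\lambda\ne0$. Extend the evaluation of $C_1=C^*(h)$ at $\lambda_n$ to a state $\omega_n$ of $A_0$, and pass to a weak* convergent subsequence. Then $\chi=(\omega_n):A_0\to\mathbf c$ is ccp and restricts to a surjective $\ast$-homomorphism on $C_1$. By Lemmas \ref{Transfer} and \ref{Telescope}, (iii) fails.
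\end{proof}

\section{Amenable overgroups of $H\times H$}

In this section $H$ is a countably infinite amenable group and $M=H\times H$. Fix numbers $w_h>0$ with $\sum_{h\in H}w_h=1$ and put
$$\Delta=\frac14\sum_{h\in H}w_h(1-h)^*(1-h)\in C^*(H).$$
This is a positive contraction. In any representation its kernel is the space of invariant vectors, and
\begin{equation}\label{Small}
\|(1-h)1_{[0,\beta]}(\Delta)\|\le2\sqrt{\beta/w_h}.
\end{equation}
Let $\Delta_1,\Delta_2\in C^*(M)$ be the two commuting copies of $\Delta$. We are going to embed $M$ into an amenable group whose almost invariant vectors obey, up to a small total error, infinitely many implications of the form ``if $\Delta_1\le\beta$, then $\Delta_2\le\alpha$''.

\subsection{One step}

By Kassabov's theorem \cite{Kassabov}, there are $m\in\mathbb N$ and $\kappa>0$ such that every finite symmetric group has generators $q_1,\dots,q_m$ with
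\begin{equation}\label{Kazhdan}
\kappa\|\xi-P\xi\|\le\max_i\|q_i\xi-\xi\|
\end{equation}
for all vectors in all unitary representations. Here $P$ is the projection onto the invariant vectors.

Let $\Lambda=M\ast\F_m$, let $t_1,\dots,t_m$ be the free generators of $\F_m$, and let $\varepsilon$ be the trivial character of $C^*(\Lambda)$. We call $T\in C^*(\Lambda)$ an \emph{average} if $0\le T\le1$ and $\varepsilon(T)=1$. Given finitely many $x\in\ker\varepsilon$, one can make all $\|xT\|$ arbitrarily small by taking $1-T$ from an approximate unit of $\ker\varepsilon$.

\begin{construction}\label{Wreath}
For a group $\Gamma$, let $\widehat\Gamma$ be the semidirect product of the group of functions $\Z\to\Gamma$ with finite range by $\Z=\langle\tau\rangle$, where $\tau$ is the right shift. Identify $\Gamma$ with the functions supported at $0$. For $s\in\Gamma$ let $\tilde s$ be the function equal to $s$ on $n\ge0$ and to $1$ elsewhere. Then
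\begin{equation}\label{Commutator}
s=[\tilde s,\tau]=\tilde s\tau\tilde s^{-1}\tau^{-1}.
\end{equation}
This way of producing commutators goes back to B.~H.~and H.~Neumann \cite{NN}.

Given a finite set $I$, put $V=\{o\}\sqcup(H\times I)$. The group $H$ acts on $V$ by left translation, fixing $o$. With $\Sym_f$ denoting finitely supported permutations, let
$$S=\Sym_f(V)\rtimes H,\qquad W(\Gamma)=\Big(\bigoplus_V\widehat\Gamma\Big)\rtimes S.$$
We regard $\Gamma\subset\widehat\Gamma$ as subgroups of $W(\Gamma)$ through the coordinate $o$.
\end{construction}

A homomorphism $\rho:\Gamma\to\Gamma'$, applied to all entries, extends to a homomorphism $W(\rho):W(\Gamma)\to W(\Gamma')$. The functor $W$ preserves inclusions, and $\ker W(\rho)\subset W(\ker\rho)$. It commutes with inductive limits, because an element of $W(\Gamma)$ has only finitely many different entries. It preserves amenability, because finitely many functions with finite range generate a subgroup of a finite power of $\Gamma$. Compositions of such functors have the same properties.

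Let $K\subset H$ be finite with $1\in K$. A set $F\subset H$ is \emph{$K$-separated} if $f^{-1}f'\notin K^{-1}K$ for distinct $f,f'\in F$. As $H$ is infinite, there are arbitrarily large finite $K$-separated sets.

\begin{lemma}\label{Step}
Let $F$ be a finite $K$-separated set and $T$ an average. There are a finite set $I$, an element $d\in\bigoplus_{V\setminus\{o\}}\widehat\Lambda$ and a finite set $V_0\subset V$ with the following properties. Put
$$\theta(h)=dhd^{-1}\quad(h\in H\subset S),\qquad Q=\Sym(V_0),\qquad P=\frac1{|Q|}\sum_{q\in Q}q.$$
Then $\theta(H)$ commutes with $\Lambda$, and

(a) $\theta(k)Q\theta(k)^{-1}\subset S$ for all $k\in K$;

(b) $\|P(1-T)\,(g,1)\theta(g)\,(1-T)P\|\le1/|F|$ in $C^*(W(\Lambda))$, for all $g\in F^{-1}F\setminus\{1\}$.
\end{lemma}

\begin{proof}
The finitely many elements $x_g=(1-T)(g,1)(1-T)$ lie in $\ker\varepsilon$. So there is a finite set $\Sigma\subset\Lambda\setminus\{1\}$ such that each $x_g$ is within $1/(2|F|)$ of a linear combination of the elements $1-s$, $s\in\Sigma$. For $n$ to be chosen at the end, put
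$$J=\{1,\tau\}\cup\{\tilde s:s\in\Sigma\}\subset\widehat\Lambda,\quad I=J\times\{1,\dots,n\},\quad V_0=\{o\}\cup(F^{-1}F\times I).$$
Let $d(h,j,i)=j^{-1}$ if $h\in K$, and let $d$ be trivial elsewhere. Both $d$ and $H\subset S$ commute with $\Lambda$, hence so does $\theta(H)$.

(a) If $g\in F^{-1}F$, then either $g=1$ or $Kg\cap K=\emptyset$. Thus $d(kv)=d(v)$ for $k\in K$ and $v\in V_0$. So the function $k^{-1}\theta(k)=(k^{-1}dk)d^{-1}$ is trivial on $V_0$ and commutes with $Q$. Hence $\theta(k)Q\theta(k)^{-1}=kQk^{-1}$.

(b) The element to be estimated is $Px_g\theta(g)P$. It suffices to show that
\begin{equation}\label{Key}
\|P(1-s)\theta(g)P\|\le8/\sqrt n\qquad(s\in\Sigma)
\end{equation}
and then to take $n$ large. Write $\theta(g)=eg$, where $e(v)=d(v)d(g^{-1}v)^{-1}$. Since $1\in K$ and $g\notin K$,
$$e(o)=1,\qquad e(g,j,i)=j.$$
Let $\xi,\eta$ be $Q$-invariant unit vectors in a representation of $W(\Lambda)$, and let $\xi'=\theta(g)\eta$. The set $V'=\{o\}\cup(\{g\}\times I)$ lies in $V_0\cap gV_0$. So $\xi$ is fixed by $\Sym(V')$ and $\xi'$ is fixed by $e\Sym(V')e^{-1}$.

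Let $V_i=\{g\}\times J\times\{i\}$, let $p_i$ be the projection onto the $\Sym(V_i)$-invariant vectors, and put $\zeta_i=\prod_{l\ne i}p_l\,\xi'$. The $p_i$ commute, so the $n$ projections $(1-p_i)\prod_{l\ne i}p_l$ are pairwise orthogonal. We can therefore fix $i$ with
$$\|\zeta_i-p_i\zeta_i\|\le1/\sqrt n.$$
Let $v_i=(g,1,i)$ and let $s_i$ be the copy of $s$ in the coordinate $v_i$. The transposition of $o$ and $v_i$ commutes with $e$, so it fixes both $\xi$ and $\xi'$. For $l\ne i$ the projection $p_l$ fixes $\xi$ and commutes with $s_i$. Hence
\begin{equation}\label{Move}
\langle(1-s)\xi',\xi\rangle=\langle(1-s_i)\xi',\xi\rangle=\langle(1-s_i)\zeta_i,\xi\rangle.
\end{equation}

For $j\in J\setminus\{1\}$ let $\sigma_j$ be the transposition of $v_i$ and $(g,j,i)$. The element $e\sigma_je^{-1}$ involves only coordinates in $V_i$. So it commutes with $p_l$ for $l\ne i$, and it fixes $\zeta_i$. Therefore $c_j=\sigma_je\sigma_je^{-1}$ moves $\zeta_i$ by at most $2/\sqrt n$. Now $c_j$ is the function equal to $j$ at $v_i$, to $j^{-1}$ at $(g,j,i)$, and trivial elsewhere. By (\ref{Commutator}) we get $[c_{\tilde s},c_\tau]=s_i$. Thus $s_i$ moves $\zeta_i$ by at most $8/\sqrt n$, and (\ref{Move}) gives (\ref{Key}).
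\end{proof}

With the data of Lemma \ref{Step}, define a homomorphism $\Phi:\Lambda\to W(\Lambda)$ by
$$\Phi(h,l)=(h,l)\theta(h)\quad((h,l)\in M),\qquad\Phi(t_i)=q_i,$$
where $q_1,\dots,q_m$ are generators of $Q$ as in (\ref{Kazhdan}). We call $(W,\Phi)$ a \emph{step} with parameters $K,F,T$.

Let $\rho:\Lambda\to\Gamma$ be a homomorphism, $\Sigma\subset\Lambda$ a finite set and $\delta>0$. We say that a function $\phi$ on $M$ is \emph{$(\Sigma,\delta)$-attained} for $\rho$ if some unitary representation of $\Gamma$ has a unit vector $\zeta$ with
$$\|\rho(s)\zeta-\zeta\|<\delta\quad(s\in\Sigma),\qquad\langle\rho(g)\zeta,\zeta\rangle=\phi(g)\quad(g\in M).$$

\begin{lemma}\label{Up}
For every step $(W,\Phi)$ and every $(\Sigma,\delta)$ there is $(\Sigma',\delta')$ such that, for any $\rho:\Lambda\to\Gamma$, a function that is $(\Sigma',\delta')$-attained for $\rho$ is $(\Sigma,\delta)$-attained for $W(\rho)\circ\Phi$.
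\end{lemma}

\begin{proof}
Let $\zeta\in\cH$ be a unit vector in a representation of $\Gamma$, and let $n\in\mathbb N$. The group $\widehat\Gamma$ acts on $\widehat\cH=\ell^2(\Z,\cH^{\otimes n})$: $\tau$ acts by the shift, and a function $f$ acts on the $l$-th fibre by $f(l)\otimes f(l-1)\otimes\dots\otimes f(l-n+1)$. Let $\widehat\zeta$ equal $n^{-1/2}\zeta^{\otimes n}$ for $0\le l<n$ and $0$ otherwise. On $\Gamma$ the vectors $\widehat\zeta$ and $\zeta$ have the same matrix coefficient, and
$$\|\tau\widehat\zeta-\widehat\zeta\|=\sqrt{2/n},\qquad\|f\widehat\zeta-\widehat\zeta\|\le n\max_l\|f(l)\zeta-\zeta\|.$$
Next, $W(\Gamma)$ acts on the infinite tensor product $\bigotimes_V(\widehat\cH,\widehat\zeta)$, and $\xi=\bigotimes_V\widehat\zeta$ is fixed by $S$. Let $W(\Lambda)$ act through $W(\rho)$. Choosing first $n$ and then $(\Sigma',\delta')$, independently of $\rho$, we ensure that each element of $\Phi(\Sigma)\cup\{d\}$ moves $\xi$ by less than $\delta/3$. Then $\Phi(\Sigma)$ moves $d\xi$ by less than $\delta$. The vector $d\xi$ is fixed by $\theta(H)$, and $d$ commutes with $M$. So $\langle\Phi(g)d\xi,d\xi\rangle=\langle\rho(g)\zeta,\zeta\rangle$ for $g\in M$.
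\end{proof}

\subsection{The limit}

Let $(W_k,\Phi_k)$, $k\ge1$, be a sequence of steps. For $k\ge0$ let $\cG_k$ be the inductive limit of
$$\Lambda\xrightarrow{\Phi_{k+1}}W_{k+1}(\Lambda)\xrightarrow{W_{k+1}(\Phi_{k+2})}W_{k+1}W_{k+2}(\Lambda)\longrightarrow\cdots,$$
and let $\rho_k:\Lambda\to\cG_k$ be the canonical map. Since $W_k$ commutes with inductive limits,
$$\cG_{k-1}=W_k(\cG_k),\qquad\rho_{k-1}=W_k(\rho_k)\circ\Phi_k.$$
In particular $\cG_0\supset\cG_1\supset\cdots$. Write $\theta_k,Q_k,P_k$ for the images under $W_k(\rho_k)$ of the data of the $k$-th step. Then $\theta_k(H)\subset\cG_{k-1}$ commutes with $\cG_k$, and
\begin{equation}\label{Recursion}
\rho_{k-1}(h,l)=\rho_k(h,l)\theta_k(h).
\end{equation}
If $\rho$ is injective on $M$, then so is $W(\rho)\circ\Phi$, as one sees from the coordinate $o$. By induction $M$ injects at every finite stage, so all $\rho_k$ are injective on $M$. Thus
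$$E=\rho_0(\Lambda)$$
is a countable group containing $M$.

We make $E$ amenable in a familiar way (compare \cite{OOS}), by securing one almost invariant measure at each stage. The \emph{flip} is the automorphism $(h,l)\mapsto(l,h)$ of $M$.

\begin{lemma}\label{ChoiceOfK}
Suppose the first $k-1$ steps, a finite set $\Sigma\subset\Lambda$ and $\delta>0$ are given. There is a finite $K\subset H$ with $1\in K$ such that, whenever the $k$-th step has first parameter $K$, the following hold regardless of all further choices:

(i) there is a probability measure $\mu$ on $E$ with $\|\rho_0(g)\mu-\mu\|_1<\delta$ for $g\in\Sigma$;

(ii) some finitely supported flip-invariant function on $M$ is $(\Sigma,\delta)$-attained for $\rho_0$.
\end{lemma}

\begin{proof}
We show that each assertion holds for all sufficiently large $K$.

(i) Let $\mathbf W=W_1\cdots W_{k-1}$ and let $\Psi:\Lambda\to\mathbf W(\Lambda)$ be the composite of the first $k-1$ connecting maps, so that $\rho_0=\mathbf W(\rho_{k-1})\circ\Psi$. Let $r:\Lambda\to M$ be the retraction that kills $\F_m$. Its kernel is the directed union of the groups
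$$\Lambda_K=\langle g\F_mg^{-1}:g\in K\times H\rangle.$$
Let $N=\ker(\mathbf W(r)\circ\Psi)$. The group $\Lambda/N$ embeds in $\mathbf W(M)$, so it is amenable. Choose a finite $X\subset\Lambda/N$ with $|gX\triangle X|<\delta|X|/2$ for $g\in\Sigma$, and a section $s:\Lambda/N\to\Lambda$. The finite set
$$R=\{s(gx)^{-1}g\,s(x):g\in\Sigma,\ x\in X\}$$
lies in $N$. Hence $\Psi(R)\subset\mathbf W(\ker r)$, and so $\Psi(R)\subset\mathbf W(\Lambda_K)$ for all large $K$.

Suppose the $k$-th step uses such a $K$. By Lemma \ref{Step}(a), $\Phi_k(\Lambda_K)\subset W_k(M)$. So $\rho_{k-1}(\Lambda_K)$ is amenable. Hence so is $\rho_0(\langle R\rangle)\subset\mathbf W(\rho_{k-1}(\Lambda_K))$. Take a probability measure $\nu$ on $\rho_0(\langle R\rangle)$ that is moved by less than $\delta/2$ by $\rho_0(R)$. Then $\mu=|X|^{-1}\sum_{x\in X}\rho_0(s(x))\nu$ is as required.

(ii) By $k-1$ applications of Lemma \ref{Up}, it is enough to find such a function that is $(\Sigma',\delta')$-attained for $\rho_{k-1}$, where $(\Sigma',\delta')$ depends only on the given data. Let $\Omega\subset H$ be finite, put $\phi_\Omega(h)=|h\Omega\cap\Omega|/|\Omega|$, and suppose $\Omega^{-1}\subset K$.

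The function $\rho_k(h,l)\mapsto\phi_\Omega(l)$ on $\rho_k(M)$, extended by zero, is positive definite on $\widehat{\cG_k}$. Let $(\cH,\zeta)$ be its GNS space and vector, and let $\xi=\bigotimes_V\zeta$. The group $\cG_{k-1}=W_k(\cG_k)$ acts on $\bigotimes_V(\cH,\zeta)$, and it acts on $\ell^2(H)$ through the quotient maps $W_k(\cG_k)\to S\to H$. In the tensor product of these representations consider the unit vector
$$\eta=|\Omega|^{-1/2}\sum_{\omega\in\Omega}\theta_k(\omega)\xi\otimes1_{\{\omega\}}.$$
It is fixed by $Q_k=\rho_{k-1}(\F_m)$, because $\theta_k(\omega)^{-1}Q_k\theta_k(\omega)\subset S$ by Lemma \ref{Step}(a). By (\ref{Recursion}),
$$\langle\rho_{k-1}(h,l)\eta,\eta\rangle=\phi_\Omega(h)\phi_\Omega(l).$$
This function is finitely supported and flip-invariant. Elements of $\Sigma'$ are words in $M$ and $\F_m$. So they move $\eta$ by less than $\delta'$ once $\Omega$ is a good enough F\o lner set, and how good depends only on $(\Sigma',\delta')$.
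\end{proof}

By an \emph{almost invariant sequence} for a group $G$ we mean unit vectors $\xi_n$ in unitary representations of $G$ such that $\|g\xi_n-\xi_n\|\to0$ for each $g\in G$.

\begin{theorem}\label{Linked}
There are numbers $1>\beta_1>\beta_2>\cdots$ tending to $0$ and countable amenable groups $E_1,E_2\supset M$ such that for $i=1,2$:

(i) there are normalized positive definite functions on $E_i$ that converge pointwise to $1$ and whose restrictions to $M$ are finitely supported and flip-invariant;

(ii) every almost invariant sequence for $E_i$ satisfies
$$\limsup_n\|1_{Z_i}(\Delta_1,\Delta_2)\xi_n\|\le\frac1{25},\quad\text{where }\ Z_i=\bigcup_{j\equiv i\ (\mathrm{mod}\ 2)}[0,\beta_j]\times(\beta_{j+1},1].$$
\end{theorem}

\begin{proof}
We first describe one group $E$. Let $\delta_k=2^{-k}/100$, and let finite sets $\Sigma_k$ increase to $\Lambda$. Fix an average $T_0$ with $\max_i\|(1-t_i)T_0\|\le\kappa\delta_1$. When $k-1$ steps have been made, choose the following, in this order:
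\begin{enumerate}
\item a set $K_k$ given by Lemma \ref{ChoiceOfK} for $(\Sigma_k,\delta_k)$;
\item a finite $K_k$-separated set $F_k$ with $2/|F_k|\le\delta_k^2$;
\item a number $\gamma_k>0$, smaller than the previous ones, with $2\sqrt{\gamma_k/w_f}\le\delta_k$ for $f\in F_k$;
\item an arbitrary number $\alpha_k>0$;
\item an average $T_k$ with $\max_i\|(1-t_i)T_k\|\le\kappa\delta_{k+1}$ and $\|\Delta_2T_k\|\le\alpha_k\delta_k$.
\end{enumerate}
Let the $k$-th step have parameters $K_k,F_k,T_k$. By Lemma \ref{ChoiceOfK}, the resulting group $E$ is amenable and satisfies (i).

\medskip

{\it Claim:} In any representation of $E$, put $a_k=1_{[0,\gamma_k]}(\Delta_1)$ and $b_k=1_{(\alpha_k,1]}(\Delta_2)$. Then $\|(\bigvee_ka_kb_k)\rho_0(T_0)\|\le1/25$.

\medskip

{\it Proof of Claim:} After inducing, we may assume that we have a representation of $\cG_0$. We write $T_k$ for $\rho_k(T_k)$. The elements $\rho_{k-1}(t_i)$ are the chosen generators of $Q_k$, so (\ref{Kazhdan}) gives
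\begin{equation}\label{Est1}
\|(1-P_k)T_{k-1}\|\le\delta_k.
\end{equation}
Let $z=(1-T_k)P_k\in C^*(\cG_{k-1})$. By (\ref{Recursion}), $\rho_0(g,1)$ is the product of $\rho_k(g,1)\theta_k(g)$ and a unitary commuting with $\cG_{k-1}$. So Lemma \ref{Step}(b) gives $\|z^*\rho_0(g,1)z\|\le1/|F_k|$ for $g\in F_k^{-1}F_k\setminus\{1\}$. For $y=|F_k|^{-1}\sum_{f\in F_k}\rho_0(f,1)$ it follows that $\|yz\|^2\le2/|F_k|\le\delta_k^2$. By (\ref{Small}), $\|a_k-a_ky\|\le\delta_k$. Hence $\|a_kz\|\le2\delta_k$, and with (\ref{Est1}) we obtain
\begin{equation}\label{Est2}
\|a_k(1-T_k)T_{k-1}\|\le3\delta_k.
\end{equation}
By (\ref{Recursion}) again, $\rho_0$ and $\rho_k$ agree on $1\times H$. Therefore
\begin{equation}\label{Est3}
\|b_kT_k\|\le\alpha_k^{-1}\|\Delta_2T_k\|\le\delta_k.
\end{equation}
Fix $n$ and put $R_k=\bigvee_{k\le j\le n}a_jb_j$, with $R_{n+1}=0$. All these projections commute, $R_k\le a_k$, and $R_k\le b_k+R_{k+1}$. By (\ref{Est2}) and (\ref{Est3}),
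$$\|R_kT_{k-1}\|\le\|a_k(1-T_k)T_{k-1}\|+\|R_kT_k\|\le4\delta_k+\|R_{k+1}T_k\|.$$
Thus $\|R_1T_0\|\le4\sum\delta_k=1/25$. Letting $n\to\infty$ proves the Claim.

\medskip

Now run two such constructions together. For $E_1$ take $(\gamma_k,\alpha_k)=(\beta_{2k-1},\beta_{2k})$, and for $E_2$ take $(\gamma_k,\alpha_k)=(\beta_{2k},\beta_{2k+1})$. The upper bound that (3) imposes on $\beta_j$ depends only on steps that involve $\beta_1,\dots,\beta_{j-1}$, while (4) imposes nothing. So the $\beta_j$ can be chosen recursively, decreasing to $0$. Since $\varepsilon(T_0)=1$, every almost invariant sequence satisfies $\|T_0\xi_n-\xi_n\|\to0$, and (ii) follows from the Claim.
\end{proof}

\section{Free products of groups}

\subsection{A criterion for the LP}

The following lemma rests on Fell's absorption principle.

\begin{lemma}\label{Positive}
Let $\Gamma_1,\Gamma_2$ be countable amenable groups with a common subgroup $L$. Suppose that $\phi_{i,n}$ are normalized positive definite functions on $\Gamma_i$ converging pointwise to $1$, and that $\phi_{1,n}|_L=\phi_{2,n}|_L$ is finitely supported for each $n$. Then $G=\Gamma_1\ast_L\Gamma_2$ has the LP.
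\end{lemma}

\begin{proof}
Multiply $\phi_{i,n}$ by a finitely supported normalized positive definite function on $\Gamma_i$ that is very close to $1$ on a large finite set. We obtain finitely supported functions, still converging to $1$, whose restrictions to $L$ are at $\ell^1$-distance less than $1/n$. Fix $n$. These two functions are coefficients of unit vectors $\xi_i\in\ell^2(\Gamma_i)$, and they define normal states on the von Neumann algebra $VN(L)$ at distance less than $1/n$. By the Powers--St\o rmer inequality the states are given by unit vectors $\eta_i\in\ell^2(L)$ with $\|\eta_1-\eta_2\|^2<1/n$.

Let $\cH=\ell^2(L)\otimes\ell^2$ and fix a unit vector $v\in\ell^2$. There is an $L$-equivariant unitary $\ell^2(\Gamma_i)\otimes\ell^2\to\cH$ taking $\xi_i\otimes v$ to $\eta_i\otimes v$. Indeed, the two cyclic subrepresentations are equivalent, and both complements are infinite multiples of the regular representation $\lambda_L$. So we get a representation $\sigma$ of $G$ on $\cH$ with $\sigma|_L=\lambda_L\otimes1$. Put $\eta=\eta_1\otimes v$ and $\psi_n(g)=\langle\sigma(g)\eta,\eta\rangle$. As $n\to\infty$ we have $\psi_n\to1$ pointwise on $\Gamma_1\cup\Gamma_2$, and hence on $G$.

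The algebra $\mathcal A=C^*(\Gamma_1\ast\Gamma_2)$ has the LP \cite{BocaLP}. Let $j_i:\Gamma_i\to\mathcal A$ and $q:\mathcal A\to C^*(G)$ be the canonical maps. For $l\in L$ let $e_l$ be the projection of $\cH$ onto $1_{\{l\}}\otimes\ell^2$. Define unitaries in $M(\mathcal K(\cH)\otimes\mathcal A)$ by
$$U_i=\sum_{l\in L}e_l\otimes j_i(l),\qquad\pi_i(g)=U_i^*(\sigma(g)\otimes j_i(g))U_i\quad(g\in\Gamma_i).$$
For $g\in L$ we have $\sigma(g)e_l=e_{gl}\sigma(g)$, and so $\pi_i(g)=\sigma(g)\otimes1$. Thus $\pi_1,\pi_2$ define a $\ast$-homomorphism $\pi$ on $C^*(G)$. The unitaries $U_1,U_2$ have the same image under $id\otimes q$. Therefore $id\otimes q$ sends $U_1\pi(g)U_1^*$ to $\sigma(g)\otimes g$ for all $g\in G$. Compressing $U_1\pi(\cdot)U_1^*$ by $\eta$ gives a ucp map $\Psi_n:C^*(G)\to\mathcal A$ with $q\Psi_n(g)=\psi_n(g)g$. So $q\circ\Psi_n\to id$, and (P1) applies.
\end{proof}

\subsection{An obstruction to the LLP}

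The use of relative property (T) against the LLP is due to Ioana, Spaas and Wiersma \cite{ISW}, and the next lemma adapts their method. We need two known results.

First, \cite[Cor.~1.7]{ISW}: let $\Gamma$ be a countable group with the LLP, let $N$ be a tracial von Neumann algebra that embeds in an ultrapower of the hyperfinite II$_1$ factor, and let $\pi_n:\Gamma\to\mathcal U(N)$ satisfy $\|\pi_n(gh)-\pi_n(g)\pi_n(h)\|_2\to0$ for all $g,h$. Then there are ucp maps $\varphi_n:C^*(\Gamma)\to N$ with $\|\varphi_n(g)-\pi_n(g)\|_2\to0$ for all $g$.

Second, a free product of sofic groups amalgamated over an amenable subgroup is sofic \cite{ElekSzabo2}, and the von Neumann algebra of a countable sofic group has an embedding as above \cite{ElekSzabo1}.

We write $P_L$ for the projection onto the $L$-invariant vectors.

\begin{lemma}\label{Obstruction}
Let $\Gamma=\Gamma_1\ast_L\Gamma_2$, where $\Gamma_1,\Gamma_2$ are countable and sofic and $L$ is infinite and amenable. Suppose that $\limsup\|\xi_n-P_L\xi_n\|\le1/5$ for every almost invariant sequence for $\Gamma$. Then $(\Gamma_1\times\Z/2)\ast_L(\Gamma_2\times\Z/2)$ fails the LLP.
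\end{lemma}

\begin{proof}
Map this group onto $\Z/2$ by killing $\Gamma_1,\Gamma_2$ and identifying the two copies of $\Z/2$. The kernel acts on the Bass--Serre tree with two orbits of vertices and two orbits of edges, and one reads off that it is
$$\Gamma'=\langle\Gamma,z\mid zl=lz,\ l\in L\rangle,$$
where $z$ is the product of the two new involutions. Suppose that $\Gamma'$ has the LLP.

Let $N=VN(\Gamma\ast_L(\Z/2\wr L))$, and let $x_l$, $l\in L$, be the generators of the base of the wreath product. They are independent random signs. For a F\o lner sequence $\Omega_n\subset L$ put
$$u_n=\exp\Big(i|\Omega_n|^{-1/2}\sum_{l\in\Omega_n}x_l\Big).$$
For fixed $l\in L$ we have $\|lu_n-u_nl\|_2^2\le|l\Omega_n\triangle\Omega_n|/|\Omega_n|\to0$. On the other hand, choose $l_n\in L$ with $l_n\Omega_n\cap\Omega_n=\emptyset$. By independence,
\begin{equation}\label{Far}
\|l_nu_n-u_nl_n\|_2^2=2-2\cos(|\Omega_n|^{-1/2})^{2|\Omega_n|}\to2-2/e>1.
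\end{equation}

The inclusion of $\Gamma$ and $z\mapsto u_n$ satisfy the relations of $\Gamma'$ asymptotically. So there are ucp maps $\varphi_n:C^*(\Gamma')\to N$ with $\|\varphi_n(g)-g\|_2\to0$ for $g\in\Gamma$ and $\|\varphi_n(z)-u_n\|_2\to0$. The Stinespring construction gives Hilbert $C^*(\Gamma')$-$N$-bimodules with unit vectors $\xi_n$ such that $\langle g\xi_nx,\xi_n\rangle=\mathrm{tr}(\varphi_n(g)x)$. Then $\|\xi_nx\|=\|x\|_2$, and
$$\|g\xi_n-\xi_ng\|\to0\quad(g\in\Gamma),\qquad\|z\xi_n-\xi_nu_n\|\to0.$$
The hypothesis, applied to the representations $\xi\mapsto g\xi g^{-1}$ of $\Gamma$, yields
$$\limsup_n\|l_n\xi_n-\xi_nl_n\|\le2/5.$$
So $\xi_nl_nu_n$ is within $2/5+o(1)$ of $l_nz\xi_n$, and $\xi_nu_nl_n$ is within $2/5+o(1)$ of $zl_n\xi_n$. Since $l_nz=zl_n$, we get $\|l_nu_n-u_nl_n\|_2\le4/5+o(1)$. This contradicts (\ref{Far}).
\end{proof}

\subsection{The classification}

\begin{theorem}\label{AmenableCase}
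Let $H$ be a countably infinite amenable group.

(i) Some free product of two countable groups with the LP, amalgamated over $H$, fails the LLP.

(ii) Some free product of two countable amenable groups, amalgamated over $H\times H$, fails the LLP.
\end{theorem}

\begin{proof}
Take $E_1,E_2\supset M$ from Theorem \ref{Linked}. Let $E_i'$ be a copy of $E_i$ in which the embedding of $M$ is composed with the flip.

(i) The groups $G_i=E_i\ast_ME_i'$ are sofic. They have the LP by Theorem \ref{Linked}(i) and Lemma \ref{Positive}. Let
$$Y_i=\bigcup_{j\equiv i\ (\mathrm{mod}\ 2)}(\beta_{j+1},\beta_j].$$
Suppose $x\in(\beta_{j+1},\beta_j]\subset Y_i$ and $y\in[0,1]$. If $y>\beta_{j+1}$, then $(x,y)\in Z_i$. Otherwise $(y,x)\in Z_i$. Hence
$$1_{Y_i}(\Delta_1)\le1_{Z_i}(\Delta_1,\Delta_2)+1_{Z_i}(\Delta_2,\Delta_1).$$
Applying Theorem \ref{Linked}(ii) to $E_i$ and $E_i'$, we see that $\limsup\|1_{Y_i}(\Delta_1)\xi_n\|\le2/25$ for every almost invariant sequence for $G_i$.

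Embed $H$ in $G_1$ and in $G_2$ as $H\times1$, and let $(\xi_n)$ be almost invariant for $G_1\ast_HG_2$. Then $\Delta\xi_n\to0$, so $1_{(\beta_1,1]}(\Delta)\xi_n\to0$. Since $Y_1\cup Y_2=(0,\beta_1]$, we conclude that
$$\limsup\|\xi_n-P_H\xi_n\|=\limsup\|1_{(0,1]}(\Delta)\xi_n\|\le4/25.$$
By Lemma \ref{Obstruction}, $(G_1\times\Z/2)\ast_H(G_2\times\Z/2)$ fails the LLP. Both factors have the LP by (P3).

(ii) Suppose $x\le\beta_1$, $(x,y)\notin Z_1$ and $(y,x)\notin Z_2$. Then successively $y\le\beta_2$, $x\le\beta_3$, $y\le\beta_4$, and so on, so that $x=y=0$. Therefore every almost invariant sequence for $E_1\ast_ME_2'$ satisfies $\limsup\|\xi_n-P_M\xi_n\|\le2/25$, and Lemma \ref{Obstruction} applies again.
\end{proof}

\begin{theorem}\label{MainGroups}
Let $H$ be a countable group with the LP. The following are equivalent:

(i) $H$ is finite;

(ii) $G_1\ast_HG_2$ has the LP for all countable groups $G_1,G_2\supset H$ with the LP;

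(iii) $G_1\ast_HG_2$ has the LLP for all such $G_1,G_2$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is \cite[Cor.~4.3]{ES}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): If $H$ is infinite and amenable, then (iii) fails by Theorem \ref{AmenableCase}. Suppose $H$ is non-amenable. The group $H\times\Z$ has the LP, and $(H\times\Z)\ast_H(H\times\Z)=H\times\F_2$. By \cite[Cor.~E]{Roydor2}, no direct product of two countable non-amenable groups has the LLP.
\end{proof}

\section{Free products of nuclear C*-algebras}

If $C$ is scattered, then every representation of $C$ generates a direct sum of type I factors \cite{Huruya, Jensen}. This is the only property of $C$ used in the next proof.

\begin{theorem}\label{Scattered}
Let $C$ be a scattered C*-subalgebra of separable nuclear C*-algebras $A$ and $B$. Then $D=A\ast_CB$ has the LP.
\end{theorem}

\begin{proof}
By \cite[Lemma~4.4]{ES} we may assume that the inclusions are unital. Fix a surjection $C^*(\F_\infty)\to D$, and let $\mathcal S$ be the set of ccp maps $D\to D$ that lift along it. It suffices to show that $id_D\in\mathcal S$. The set $\mathcal S$ is convex and point-norm closed, hence point-weakly closed. So it is enough to prove that every unital representation $\pi$ of $D$ on a separable Hilbert space $\cH_0$ lies in the closure of $\pi\circ\mathcal S$ for the pointwise weak operator topology.

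Put $N=\pi(D)''$. Let $\cH=\cH_0^{(\infty)}$, and for $x\in N$ write $\bar x=x^{(\infty)}\otimes1\in B(\cH\otimes\cH_0)$. Let $\mathcal R\subset B(\cH)$ be the commutant of $\pi^{(\infty)}(C)$. A unitary $u\in\mathcal R\,\bar\otimes\,N$ defines a representation $\rho_u$ of $D$ by
$$\rho_u(a)=\overline{\pi(a)}\quad(a\in A),\qquad\rho_u(b)=u\,\overline{\pi(b)}\,u^*\quad(b\in B).$$
We view elements of the algebraic tensor product $\cH\odot N$ as operators $\cH_0\to\cH\otimes\cH_0$, that is, as finite columns over $N$.

For every such $u$ and every contraction $v\in\cH\odot N$, the map $v^*\rho_u(\cdot)v$ lies in the closure of $\pi\circ\mathcal S$. Indeed, by Kaplansky's Density Theorem we may assume that $v\in\cH\odot\pi(D)$ and $u=e^{ih}$ with $h=h^*\in\mathcal R\odot\pi(D)$. Then $v$ lifts to a contractive column over $C^*(\F_\infty)$, and $h$ lifts to a self-adjoint element of $\mathcal R\odot C^*(\F_\infty)$. With these lifts the same formulas define a ccp map $D\to C^*(\F_\infty)$ that lifts $v^*\rho_u(\cdot)v$.

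Since $A$ is nuclear, $\pi(A)''$ is semidiscrete (see \cite[Ch.~9]{BO}). Its identity map is thus a point-ultraweak limit of compositions of normal ucp maps $\pi(A)''\to M_n\to\pi(A)''$. In such a composition, the first map is a compression of $x\mapsto x^{(\infty)}$. The second is the compression of $y\mapsto y\otimes1_n\otimes1$ by a finite column, obtained from the square root of its Choi matrix. Hence there is a net of isometries $v_\lambda\in\cH\odot N$ with $v_\lambda^*\bar xv_\lambda\to x$ weakly for $x\in\pi(A)''$. Applying this to $x$ and $x^*x$ gives
\begin{equation}\label{Intertwine}
\bar xv_\lambda-v_\lambda x\to0\quad\text{strongly},\qquad x\in\pi(A)''.
\end{equation}
Let $e^i_{kl}$ be matrix units for the type I summands of $\pi(C)''$, and put
$$v_\lambda'=\sum_{i,k}\overline{e^i_{k1}}\,v_\lambda\,e^i_{1k}.$$
This is a contractive column over $N$, and $\bar xv_\lambda'=v_\lambda'x$ for $x\in\pi(C)''$. By (\ref{Intertwine}), $v_\lambda'-v_\lambda\to0$ strongly on each $e^i_{kk}\cH_0$, and hence on $\cH_0$. Construct $w_\lambda,w_\lambda'$ for $B$ in the same way, with the same index set.

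The contraction $v_\lambda'w_\lambda'^*$ lies in $\mathcal R\,\bar\otimes\,N$. Replace $\cH$ by $\cH\oplus\cH$, and let $u_\lambda$ be the usual $2\times2$ unitary dilation of this contraction. For $\eta\in\cH_0$,
$$\langle u_\lambda w_\lambda'\eta,v_\lambda'\eta\rangle=\langle w_\lambda'^*w_\lambda'\eta,v_\lambda'^*v_\lambda'\eta\rangle\to\|\eta\|^2,$$
because the positive contractions $w_\lambda'^*w_\lambda'$ and $v_\lambda'^*v_\lambda'$ tend to $1$ weakly, hence strongly. So $u_\lambda w_\lambda-v_\lambda\to0$ strongly. It follows that the ucp maps $v_\lambda^*\rho_{u_\lambda}(\cdot)v_\lambda$ converge weakly to $\pi$ on $A$ and on $B$. Every cluster point of this net is then a $\ast$-homomorphism, and so equals $\pi$.
\end{proof}

\begin{theorem}\label{MainNuclear}
Let $C$ be a C*-subalgebra of a separable nuclear C*-algebra $A_0$. The following are equivalent:

(i) $C$ is scattered;

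(ii) $A\ast_CB$ has the LP for all separable nuclear $A,B\supset C$;

(iii) $A\ast_CB$ has the LLP for all such $A,B$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{Scattered}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Replacing $A_0$ by the hereditary subalgebra generated by $C$, we may assume that $C\subset A_0$ is nondegenerate. Suppose $h=h^*\in C$ has uncountable spectrum, and let $Y$ be an uncountable compact subset of the spectrum with $0\notin Y$. The states of $A_0$ that restrict on $C_1=C^*(h)$ to the evaluation at a point of $Y$ form a compact metrizable space. The map $\omega\mapsto\omega(h)$ sends it continuously onto $Y$. A continuous real function on a Polish space with uncountable range is injective on some Cantor set \cite[8.8]{Kechris}. Let $X$ be such a Cantor set of states. Evaluation gives a ccp map $\chi:A_0\to C(X)$. Its restriction to $C_1$ is a $\ast$-homomorphism, which is surjective by the Stone--Weierstrass Theorem.

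For $H=\bigoplus_{\mathbb N}\Z/2$ we have $C^*(H\times H)\cong C(X)$. So Theorem \ref{AmenableCase}(ii) gives separable nuclear group C*-algebras $A',B'\supset C(X)$, with conditional expectations, such that $A'\ast_{C(X)}B'$ fails the LLP. By Lemma \ref{Transfer}, (iii) fails.
\end{proof}

\end{document}
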